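\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Resolutions of ideals of eight general fat points in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all graded Betti numbers of the ideal of a fat point subscheme of $\PP^3$ supported at eight or fewer general points, with arbitrary multiplicities. The answer is a finite procedure in integer arithmetic. The ground field is $\mathbf C$.
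\end{abstract}

\section{Introduction}

Let $p_1,\dots,p_r$ be general points of $\PP^3$, and let $I(Z)$ be the ideal of $Z=m_1p_1+\cdots+m_rp_r$. For $r\le8$ the Hilbert function of $I(Z)$ was found by De Volder and Laface \cite{DL}. From nine points on it is not known in general. The problem we solve is to find the graded Betti numbers of $I(Z)$ in the whole range $r\le 8$, for all multiplicities and in all degrees.

The Hilbert function alone does not suggest the right answer. For seven general points of multiplicity five, for instance, the minimal free resolution is
\[
0\to R[-12]\oplus R[-13]^{25}\to R[-11]^{45}\oplus R[-12]^{21}\to R[-10]^{41}\to I(Z)\to0,
\]
with $R[-12]$ in two consecutive modules (Example \ref{ex}).

The Betti numbers can be read off from the numbers of sections of the twists of $\Omega_{\PP^3}$ and $T_{\PP^3}$, pulled back to the blow up $X$ of the points. Our main result, Theorem \ref{main}, expresses each of these numbers through the sections of at most three line bundles and explicit correction terms. The line bundles are then handled by \cite{DL}.

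For eight points there are infinitely many rigid surfaces and curves on $X$, any of which can contribute syzygies. What makes the problem finite is that the two bundles are determined by their first Chern classes within a suitable class of sheaves (Lemma \ref{unique}). Up to twist they are therefore preserved by a subgroup of finite index in the affine Weyl group of $X$. It is enough to work in one fundamental simplex for this subgroup, and there only a few surfaces and curves matter.

We now describe earlier work. In the plane, the resolution for arbitrary multiplicities was found for up to five general points by Catalisano \cite{Cat}, for six by Fitchett \cite{Fi}, for seven by Harbourne \cite{H3}, and for eight by Fitchett, Harbourne and Holay \cite{FHH}. In $\PP^n$, Valla \cite{Va} treated two points, Fatabbi, Harbourne and Lorenzini \cite{FHL} treated supports in a hyperplane, and Francisco \cite{Fr} showed that ideals of at most $n+1$ general fat points are componentwise linear. In $\PP^3$, the published results for arbitrary multiplicities that we know of thus stop at four general points.

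Several of our tools come from elsewhere. Restriction to a quadric is the method of \cite{DL}. The curves we flop were studied in \cite{LU}; see also \cite{SX}. The cotangent bundle was used for plane fat points in \cite{GHI}, and our splitting of a bundle of rank three into pieces of ranks one and two is an analogue of the bound in \cite[Lemma 4.1]{H2}. Lemma \ref{unique} adapts the study of exceptional bundles by restriction to an elliptic curve \cite{KO}, and the extensions in Lemma \ref{exist} resemble those of \cite{FMW}.

\section{Background}

Let $R=\mathbf C[\PP^3]$, and write the $i$th module of the minimal free resolution of $I(Z)$ as $\bigoplus_jR[-j]^{\beta_{i,j}}$, $0\le i\le2$. Allowing $m_i=0$, we take $r=8$. For fixed multiplicities the $\beta_{i,j}$ are constant on a dense open set of configurations, so we may assume that the points are very general.

Let $X$ be their blow up. We write $(d;m_1,\dots,m_8)$ for the class $dH-\sum m_iE_i$, and we do not distinguish a class from its line bundle. Let $M$ be the kernel of $R_1\otimes\OO_X\to\OO_X(H)$, so that $\bigwedge^2M=M^\vee(-H)$ and $\bigwedge^3M=\OO_X(-H)$. With $D_t=(t;m_1,\dots,m_8)$, put
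\[
h(t)=h^0(D_t),\qquad u(t)=h^0(M\otimes D_t),\qquad v(t)=h^0(M^\vee\otimes D_{t-1}).
\]
The Koszul cycles in $\bigwedge^iR_1\otimes I(Z)_t$ form the space $H^0(\bigwedge^iM\otimes D_t)$. Hence
\begin{equation}\label{betti}
\begin{aligned}
\beta_{0,j}&=h(j)-4h(j-1)+u(j-1),\\
\beta_{1,j}&=u(j-1)-6h(j-2)+v(j-2),\\
\beta_{2,j}&=v(j-2)-4h(j-3)+h(j-4).
\end{aligned}
\end{equation}
By \cite[Theorem 5.3]{DL}, if $d\ge m_1\ge\dots\ge m_8\ge0$ and $2d\ge m_1+\dots+m_4$, then
\begin{equation}\label{dl}
h^0(d;m_1,\dots,m_8)=\binom{d+3}3-\sum_i\binom{m_i+2}3+\sum_{i<j}\binom{(m_i+m_j-d)_++1}3,
\end{equation}
where $n_+=\max(n,0)$. Cubic Cremona transformations and the removal of negative multiplicities bring any class either to this form or to one with $d<\max(m_1,0)$, which has no sections. So it remains to compute $u$ and $v$.

The points lie on a pencil of irreducible quadrics whose base curve is a smooth elliptic quartic. Let $Q=(2;1^8)$, let $C\subset X$ be the transform of the quartic, and let $\eta=\OO_C(Q)$. The normal bundle of $C$ is $\eta\oplus\eta$. Let $S\in|Q|$ be very general. Then $-K_S=C$, and the maps $\Pic X\to\Pic S\to\Pic C$ are injective. In particular $\eta$ is not torsion and $S$ has no $(-2)$-curves.

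Products of divisor classes are always taken on $S$, so $D\cdot D'=2dd'-\sum m_im_i'$. The {\it level\/} of $D$ is $D\cdot Q=4d-\sum m_i$, its degree on $C$. If $F$ is torsion free and locally free near $C$, the leading term along $C$ of a nonzero section of $F$ gives a nonzero section of $F|_C\otimes\eta^{-j}$ for some $j\ge0$. Thus an effective class has positive level or is a multiple of $Q$.

Let $W$ be generated by the reflections in $E_i-E_{i+1}$ and $H-E_1-\dots-E_4$. Each element of $W$ is realized by a composite of cubic Cremona transformations and renumberings. This composite is an isomorphism in codimension one from $X$ to another blow up of eight very general points, and it preserves the pencil \cite{Do,SX}. We call these blow ups the {\it standard models}, and we identify their Picard groups. A {\it plane\/} is a divisor which is one of the $E_i$ on some standard model.

We will use the following coordinates. Fix a plane $P_0$, the {\it origin}. Let $\Lambda$ and $\tilde\Lambda$ be the orthogonal complements of $\{Q,P_0\}$ in $\Pic X$ and in $\Pic S$, with the form $\ip xy=-x\cdot y$. They are the root lattices $\mathbf E_7$ and $\mathbf E_8$, and $\Lambda=\alpha^\perp$, where $\alpha$ is the difference of the two rulings. Every class is uniquely $D=eP_0+l+nQ$, where $e$ is its level and $l$, its {\it vector}, lies in $\Lambda$ or $\tilde\Lambda$. We use the same terms for rational classes.

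The classes of level $1$ and square $-1$ are $P_p=P_0+p+\frac12|p|^2Q$ for $p\in\tilde\Lambda$, and the planes are those with $p\in\Lambda$. The group $W=W(\mathbf E_7)\ltimes\Lambda$ acts on them as the affine Weyl group. Put
\begin{equation}\label{value}
D[p]=D\cdot P_p=D[0]-\ip lp+\frac e2|p|^2=\frac{D^2-e^2}{2e}+\frac e2\Big|p-\frac le\Big|^2,
\end{equation}
the last expression being valid for $e\ne0$.

Call a point $x$ of the dual lattice $\Lambda^*$ {\it even\/} if $x\in\Lambda$, and {\it odd\/} otherwise. Each $p\in\tilde\Lambda$ is $x+k\alpha/2$ with $x$ and $k$ of the same parity, which we also call the parity of $p$. For $D\in\Pic X$ and $x$ odd, define $D[x]=D[x+\alpha/2]$. Set $q(x)=|x|^2$ for even $x$ and $q(x)=|x|^2+\frac12$ for odd $x$. Then
\begin{equation}\label{value2}
D[x]=D[0]-\ip lx+\frac e2q(x),\qquad D[x+k\alpha/2]=D[x]+e\lfloor k^2/4\rfloor.
\end{equation}
The odd points form a single $W$-orbit. For each odd $x$ there is thus a standard model on which $D[x]=d-m_1$, the degree of $D$ on the lines through $p_1$. So {\it an effective class is nonnegative at all odd points}.

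Let $\alpha_i$ and $\om_i$ be simple roots and fundamental weights of $\Lambda$, numbered as in Bourbaki. Write $\theta=\om_1$ for the highest root and $\om=\om_7$. We need the following products.
\[
\begin{array}{c|ccccccc}
&\om_1&\om_2&\om_3&\om_4&\om_5&\om_6&\om_7\\\hline
\theta&2&2&3&4&3&2&1\\
\om_2&2&7/2&4&6&9/2&3&3/2\\
\om_6&2&3&4&6&5&4&2\\
\om&1&3/2&2&3&5/2&2&3/2
\end{array}
\]
The letter $\gamma$ always denotes one of the $56$ conjugates of $\om$. The highest $\gamma\ne\om$ is $\om-\alpha_7$, and the highest $\gamma\perp\theta$ is $\om_2-\theta$. For dominant $l$ the table therefore gives
\begin{equation}\label{ineq}
\ip l\om\le\tfrac32\ip l\theta,\qquad
\ip l\gamma\le\ip l\theta\ \ (\gamma\ne\om),\qquad
\ip l\om+3\ip l\gamma\le3\ip l\theta\ \ (\gamma\perp\theta).
\end{equation}

\begin{rem}\label{alcove}
Suppose $D$ has level $e>0$ and dominant vector $l$ with $\ip l\theta\le ne$. Then $l/e$ lies in the fundamental alcove of $W(\mathbf E_7)\ltimes n\Lambda$. By \eqref{value}, on each orbit of this group in $\Lambda^*$ the function $D[x]$ is least at the dominant point with $\ip x\theta\le n$. We need only $n\le4$. The relevant points are listed below, with $q(x)$ in parentheses.
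\[
\begin{array}{c|l|l}
\ip x\theta&\text{even}&\text{odd}\\\hline
\le2&0\,(0),\ \theta\,(2),\ \om_6\,(4),\ 2\om\,(6)&\om\,(2),\ \om_2\,(4)\\\hline
3&\om_3\,(6),\ \om_2+\om\,(8)&\theta+\om\,(6),\ \om_5\,(8),\\
&&\om_6+\om\,(10),\ 3\om\,(14)\\\hline
4&2\theta\,(8),\ \theta+\om_6\,(10),\ \theta+2\om\,(12),&\theta+\om_2\,(10),\ \om_3+\om\,(12),\\
&\om_4\,(12),\ 2\om_2\,(14),\ \om_5+\om\,(14),&\om_2+\om_6\,(14),\ \om_2+2\om\,(16)\\
&2\om_6\,(16),\ \om_6+2\om\,(18),\ 4\om\,(24)&
\end{array}
\]
Under $W(\mathbf E_7)\ltimes3\Lambda$ the nine even points of the last block are equivalent, in order, to $\theta$, $\om_6$, $2\om$, $\om_3$, $\om_2+\om$, $\om_2+\om$, $\om_6$, $2\om$, $2\om$.
\end{rem}

We turn to curves. The $W$-orbit of the class of the line $p_1p_2$ consists of the classes $\Gamma(\gamma,j)$, $j\in\mathbf Z$, defined by
\[
D\cdot\Gamma(\gamma,j)=\ip l\gamma-je.
\]
By \eqref{value2},
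\begin{equation}\label{step}
D[x]-D[x+\gamma]=D\cdot\Gamma(\gamma,j),\qquad\text{where } 2j=q(x+\gamma)-q(x).
\end{equation}

On a standard model, the line $\Gamma=p_1p_2$ misses $C$ and lies on a unique $S_\Gamma\in|Q|$. Since $\Pic X\to\Pic C$ is injective, $S_\Gamma$ is smooth and $\Gamma$ generates the kernel of $\Pic S_\Gamma\to\Pic C$. So $\Gamma$ is the only curve on $S_\Gamma$ missing $C$. A cubic Cremona transformation flops six such lines and maps each member of the pencil isomorphically. It follows that each standard model contains, for every pair $\pm\Gamma(\gamma,j)$, a smooth rational curve with normal bundle $\OO(-1)^2$ in one of the two classes. These {\it Weyl curves\/} lie on different members of the pencil, so they are disjoint from each other and from $S$. None lies in an $E_i$, and only finitely many are negative on a given class of positive level.

A {\it model\/} is a compact complex manifold obtained from $X$ by flopping finitely many Weyl curves. A reflexive sheaf on one model determines a reflexive sheaf with the same sections on every other, and we denote it by the same letter. We call it {\it nonspecial\/} if its $H^1$ vanishes on some model.

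One model will be used often. Flopping the seven lines $p_1p_j$ of a standard model gives a model $X'$ on which projection from $p_1$ is a $\PP^1$-bundle $\varphi:X'\to\Sigma$. Here $\Sigma$ is the del Pezzo surface obtained by blowing up the images of $p_2,\dots,p_8$.

Say that $F$ is {\it split\/} along a Weyl curve $\Gamma$ if, on an analytic neighborhood of $\Gamma$, it is a sum of line bundles $\OO(n_i)$ of degrees $n_i$ on $\Gamma$. It is then split along the flopped curve, with degrees $-n_i$.

\begin{lem}\label{flop}
Let $Y^+$ be the flop of a model $Y$ along $\Gamma$, and let $\Gamma^+$ be the new curve.
\begin{description}
\item[(a)] Let $0\to F'\to F\to F''\to0$ be exact near $\Gamma$, with $F'$ and $F''$ split and all degrees of $\mathcal Hom(F'',F')$ at least $-1$. Then the sequence splits near $\Gamma$, and so it is exact near $\Gamma^+$.
\item[(b)] An exact sequence $0\to\OO(n-1)\to\OO(n)^2\to\OO(n+1)\to0$ near $\Gamma$ remains exact near $\Gamma^+$ once its last term is multiplied by $\II_{\Gamma^+}$.
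\item[(c)] If $F$ is nonspecial, and is split along every Weyl curve of $Y$ with degrees at least $-1$, then $H^1(Y,F)=0$.
\end{description}
\end{lem}

\begin{proof}
Let $\pi$ and $\pi^+$ contract $\Gamma$ and $\Gamma^+$ to the common node. On either side $R^1\pi_*\OO(n)=0$ for $n\ge-1$, which gives (a). The sequence in (b) is the Koszul complex of the two generators of $\pi_*\OO(1)$, and on $Y^+$ these cut out $\Gamma^+$.

For (c), note that $\pi_*F=\pi^+_*F$ by reflexivity and that $R^1\pi_*F=0$. Thus $H^1(Y,F)=H^1(\pi_*F)$ injects into $H^1(Y^+,F)$. Apply this successively to the curves separating $Y$ from a model where $H^1$ vanishes.
\end{proof}

The next three lemmas concern line bundles. The first is a variant of a vanishing argument in \cite{FHH}.

\begin{lem}\label{surface}
Let $S'$ be the blow up of a smooth quadric at eight points of a smooth anticanonical curve. Let $D\in\Pic S'$ have positive level and be nonnegative on all $(-2)$-curves. Suppose $D[p]\ge-1$ for all $p\in\tilde\Lambda$, with equality for at most two odd $p$. Then $h^1(S',D)=h^2(S',D)=0$.
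\end{lem}

\begin{proof}
The class $D'=D-K_{S'}$ is nonnegative on all curves of negative self-intersection. If $D'^2>0$, it is therefore nef and big, and Kawamata--Viehweg vanishing applies.

The covering radius of $\mathbf E_8$ is $1$. A point $z$ at distance $1$ from the lattice has $16$ nearest lattice points $z\pm u_i$, where the $u_i$ are orthonormal and all $\pm u_i\pm u_j$ are roots \cite[Chapter 4]{CS}. So \eqref{value} gives $D'^2\ge0$, with equality only if $D'$ vanishes at $16$ such points. The root $\alpha$ is of the form $\pm u_i\pm u_j$ or $\frac12\sum\pm u_i$, so at least four of these points are odd. This is excluded by hypothesis.
\end{proof}

\begin{lem}\label{line}
Let $D\in\Pic X$ have positive level or be a multiple of $Q$. If $D\ge-1$ at all odd points, then $D$ is nonspecial.
\end{lem}

\begin{proof}
We have $H^1(X,-Q)=0$, and $H^1(S,nQ)=0$ for $n\ge0$. This settles the multiples of $Q$. Otherwise we induct first on the level and then on the least value $a$ of $D$ at an odd point. If $a=-1$, then $D$ has degree $-1$ on the fibers of a suitable $X'\to\Sigma$, so $H^1(X',D)=0$. Assume from now on that $a\ge0$.

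Suppose $D\ge0$ at all even points. Then $H^1(S,D)=0$ by \eqref{value2} and Lemma \ref{surface}. Since $D-Q$ is nonspecial, so is $D$.

Suppose instead that $D\cdot P<0$ for a plane $P$. As the level is positive, there is a standard model on which $m_1\ge\dots\ge m_8$ and $2d\ge m_1+\dots+m_4$. Also $d\ge m_1$. If $d<0$, all $m_i$ are negative and $H^1(D)=H^1(\PP^3,\OO(d))=0$. If $d\ge0$, then $D$ is effective. To see this, subtract quadrics through the points of positive multiplicity until $m_4\le0$ or $d=m_1$. What is left contains a multiple of a linear form in the first case, and a cone over a plane curve in the second.

Hence $D'=D-P$ is effective, and it is nonspecial by induction. Take $P$ as origin, and as $E_8$ on a standard model. A Weyl curve meeting $P$ has class $\Gamma(\gamma,-j)$ with $j\ge1$, and
\[
D'\cdot\Gamma(\gamma,-j)\ge D'[-\gamma]-D'[0]\ge0.
\]
So we can flop all curves negative on $D'$ without touching $P\cong\PP^2$. On the resulting model $H^1(D')=0$ and $H^1(P,D)=0$, whence $H^1(D)=0$.
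\end{proof}

In particular, if $D$ has positive level and is nonnegative at odd points, then
\begin{equation}\label{restrict}
h^0(D)=h^0(D-Q)+h^0(S,D).
\end{equation}

\begin{lem}\label{onto}
Let $D\in\Pic X$ have positive level and be nonnegative at odd points. Consider either one curve $\Gamma=\Gamma(\gamma,j)$, or two curves $\Gamma$ and $\Gamma'=\Gamma(\gamma',j')$ with $\gamma-\gamma'$ a root, and assume $D$ is nonnegative on each. In the two cases put
\[
\tilde D=D+\gamma+\alpha/2+jQ,\qquad\text{respectively}\qquad\tilde D=D+\gamma+\gamma'+(j+j')Q.
\]
Suppose $\tilde D[p]\ge-1$ for all $p\in\tilde\Lambda$, with equality for at most two odd $p$. Then, on any model containing the curves, $H^0(D)$ maps onto $H^0(\Gamma,D)$, respectively onto $H^0(\Gamma,D)\oplus H^0(\Gamma',D)$.
\end{lem}

\begin{proof}
Applying $W$, we may assume that the curves are the lines $p_1p_2$ and $p_1p_3$ of a standard model. For one curve, $\tilde D$ is the class $D-\Gamma$ on $S_\Gamma$, for a suitable order of the rulings. By Lemma \ref{surface} the kernel of restriction has dimension at most
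\[
h^0(D-Q)+\chi(S_\Gamma,\tilde D)=h^0(D-Q)+\chi(S,D)-(D\cdot\Gamma+1).
\]
Surjectivity now follows from \eqref{restrict}.

For two curves, specialize the points on the quartic so that the kernel of $\Pic X^\circ\to\Pic C$ is generated by $H-2E_1-E_2-E_3$, where $X^\circ$ is the new blow up. The two lines then lie in opposite rulings of one smooth member of the pencil. They are its only $(-2)$-curves, and $\tilde D=D-\Gamma-\Gamma'$. By semicontinuity the argument above applies, provided that $h^0(X^\circ,D-Q)\le h^0(X,D-Q)$.

The kernel contains no root, so all Cremona transformations can still be performed on $X^\circ$, and effective classes are still nonnegative at odd points. A very general member $S^\circ$ of its pencil has no $(-2)$-curves, and $\eta$ is still not torsion. On such a surface $h^0$ of a line bundle depends only on its class \cite{H1}. Thus
\[
h^0(X^\circ,D-nQ)\le h^0(X^\circ,D-(n+1)Q)+h^0(S,D-nQ).
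\]
By \eqref{restrict} and descending induction on $n$, we get $h^0(X^\circ,D-nQ)\le h^0(X,D-nQ)$ for all $n$.
\end{proof}

We can now introduce the sheaves we work with. A reflexive sheaf $F$ of rank $r$ is {\it admissible\/} if it is locally free near $C$, the bundle $F|_C$ is stable, and the Chern classes of $F|_S$ satisfy
\[
2rc_2-(r-1)c_1^2=r^2-1.
\]
The last condition says that $\chi(S,\mathcal End\,F)=1$. Admissibility is independent of the model, and it is preserved by twists and duals. An admissible sheaf whose $c_1$ has negative level has no sections.

\begin{lem}\label{unique}
Admissible sheaves $F$ and $F'$ with the same rank and first Chern class are isomorphic.
\end{lem}

\begin{proof}
A nonzero map $F|_C\to F'|_C\otimes\eta^{-j}$ is an isomorphism, by stability. Taking determinants, we find $j=0$. So on any member of the pencil, a generically nonzero map $F\to F'$ is an isomorphism along $C$. The same holds with $F$ and $F'$ exchanged. Hence
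\[
\operatorname{Ext}^2_S(F,F')=\operatorname{Hom}_S(F',F(-C))^*=0,
\]
and $\chi=1$ gives $\operatorname{Hom}_S(F,F')\ne0$.

Blow up $C$, so that the pencil becomes a morphism $f$ to $\PP^1$. Then $f_*\mathcal Hom(F,F')$ has positive rank. A line subbundle of it gives a map $\psi:F\to F'\otimes f^*\OO(b)$ which is generically nonzero on every fiber. Thus $\psi$ is an isomorphism along the exceptional divisor $C\times\PP^1$. Its determinant is a section of $f^*\OO(rb)$ with no zero on that divisor, so $b=0$ and the determinant is a nonzero constant. Therefore $\psi$ is an isomorphism in codimension one, which suffices for reflexive sheaves.
\end{proof}

To use this we need examples. The bundle $M$ is admissible, and so is the kernel $M_8$ of $\OO^3\to\OO(H-E_8)$. The Chern class condition is immediate. On $C$ these are the kernel bundles of complete series of degrees $4$ and $3$, and such bundles are stable in degree at least $2g+1$ \cite{EL}.

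For another example, let $T\subset X'$ be the cone over $C$ with vertex $p_1$, of class $(3;3,1^7)$. It is a ruled surface with $C$ as a section. The conormal bundle $\kappa$ of $C$ in $T$ is $\OO_C(T)\otimes\eta^{-2}$, of degree $2$, so $T=\PP(\OO\oplus\kappa)$. We also write $\kappa$ for its pullback to $T$. The bundle $\OO_T(C+\kappa)$ is trivial on $C$. It is generated by its three sections $s_0,s_1,s_2$, where $s_1$ and $s_2$ vanish on $C$. Let $F_T$ be the kernel of the resulting map $\OO_{X'}^3\to\OO_T(C+\kappa)$. There are exact sequences
\begin{equation}\label{cone}
\begin{gathered}
0\to\OO(-T)^3\to F_T\to\mathcal K\to0,\qquad
0\to\OO_T(-\kappa)\to\mathcal K\to\OO_T(-C)\to0,\\
0\to\OO^3\to F_T^\vee\to\OO_T(T-C-\kappa)\to0.
\end{gathered}
\end{equation}

\begin{lem}\label{exist}
The bundle $F_T$ is admissible. On each standard model there are also admissible extensions
\begin{description}
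\item[(i)] $0\to\OO(Q-E_8)\to G\to\OO\to0$;
\item[(ii)] $0\to\OO(Q-E_8)\oplus\OO(Q-E_7)\to F\to\OO\to0$, in which the quotient of $F$ by either summand is admissible;
\item[(iii)] $0\to\OO(Q-\Pi)\to F\to\OO^2\to0$, where $\Pi=H-E_1-E_2$.
\end{description}
\end{lem}

\begin{proof}
For $D=Q-E_i$ or $D=Q-\Pi$ we have $H^2(D-Q)=H^3(D-2Q)=0$. By the Koszul resolution of $\II_C$, the map $H^1(X,D)\to H^1(C,D)$ is onto. So we can choose the classes in (i) and (ii) to be nonzero on $C$, and those in (iii) to restrict to a basis of $H^1(C,Q-\Pi)$. On $S$ the pairs $(c_1^2,c_2)$ are $(-3,0)$, $(-10,-2)$ and $(-4,0)$, and for $F_T$ the pair is $(2,2)$. Only stability on $C$ remains, and in (i) it is clear.

In rank three we must exclude line subbundles of degree $\ge0$ and quotient line bundles of degree $\le-1$. In (ii), the former would split the extension. The latter would be isomorphic to one of the two summands, which are not isomorphic to each other, and would split the corresponding class.

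In (iii) we have $H^0(F|_C)=0$. This excludes the subbundles, which would have to be trivial. By Serre duality all sections of $F^\vee|_C$ come from $\OO^2$. The nonzero ones thus vanish nowhere, which excludes the quotients.

Finally, $F_T|_C$ is an extension of $\mathcal K|_C=\OO^2$ by a line bundle of degree $-2$. By the argument for (iii) it suffices to show that it has no sections. A local section $(f_0,f_1,f_2)$ of $F_T$ has $f_0\in\II_C$, so there is a map $F_T|_C\to\II_C/\II_C^2=(\eta^{-1})^{\oplus2}$. A nonzero section of $F_T|_C$ has $f_1,f_2$ constant and not both zero. Its image then projects to the nonzero section $-(f_1s_1+f_2s_2)/s_0$ of $\kappa$. But $\eta^{-1}$ has no sections.
\end{proof}

\section{The Main Results}

We first treat rank two, then prove the main theorem, and finish with an example.

Let $G$ be admissible of rank two, with $c_1(G)=2\nu$ of positive level $2e-1$. Suppose $2\nu\equiv P+Q\pmod2$ for some plane $P$. Such planes form a coset of $2\Lambda$. Choose as origin one on which $\nu$ is least, and choose the simple roots so that the vector $l\in\Lambda$ of $\nu$ is dominant. Since $\nu[2\theta]\ge\nu[0]$, we have $\ip l\theta\le2e-1$. Put
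\[
U=\nu-\tfrac12(P_0-Q),\qquad V=\nu+\tfrac12(P_0-Q).
\]
By Lemmas \ref{unique} and \ref{exist}, on a standard model with $E_8=P_0$ there is an exact sequence
\begin{equation}\label{UV}
0\to U\to G\to V\to0,\qquad\text{and}\qquad U[x]-\nu[x]=\nu[x]-V[x]=\frac{4-q(x)}4.
\end{equation}

\begin{prop}\label{two}
With this notation the following hold.
\begin{description}
\item[(a)] $G$ is split along every Weyl curve, with degrees differing by at most $1$. If $h^0(G)>0$, then $\nu\ge-\frac12$ at all odd points.
\item[(b)] If $\nu[p]\le-2$ for $p=0$, or $\nu[p]\le-1$ for some $p\in\{\theta,\om_6,2\om\}$, then $h^0(G)=h^0(G(-P_p))$. If there is no such $p$, then
\begin{equation}\label{star}
\nu\ge-1\text{ at all even points, and }\nu[2\om]\ge-\tfrac12.
\end{equation}
\item[(c)] If \eqref{star} holds, then
\[
h^0(G)=h^0(U)+h^0(V)-(\ip l\om-2e+1)_+.
\]
If moreover $\nu\ge-\frac12$ at all odd points, then $G$ is nonspecial.
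\end{description}
\end{prop}

\begin{proof}
There is a sequence like \eqref{UV} for each plane $P$ in the coset. Given $\Gamma$, we can choose $P$ with $|P\cdot\Gamma|\le1$, and Lemma \ref{flop}(a) gives the first assertion of (a). If $G$ has a section, then $U$ or $V$ is effective, so $\nu\ge-\frac12$ at $\om$ and $\om_2$. Remark \ref{alcove} extends this to all odd points.

In (b), both $U$ and $V$ are negative on the curves $P_p\cap S$, which sweep out $P_p$. So all sections of $G$ vanish on $P_p$. The last assertion of (b) follows from Remark \ref{alcove}, since $\nu[0]$ is an integer.

For (c), put $\Gamma=\Gamma(\om,2)$ and $n=\nu\cdot\Gamma=\ip l\om-2e+1$, so that $V\cdot\Gamma=n-1$. The Weyl curves of our standard model have classes $-\Gamma(\gamma,j)$ with $j\ge0$, and on such a curve $V-U$ has degree $j$. Let $Y$ be obtained by flopping those on which $\nu$ is negative.

By \eqref{ineq} we have $\ip l\gamma\le3e-2$. So no curve with $j\ge3$ is flopped, and on these curves $U$ has degree $j(e-1)-\ip l\gamma\ge-1$. It follows that $U$ and $V$ have degree at least $-1$ on all Weyl curves of $Y$. Again by \eqref{ineq}, a curve with $j=2$ is flopped exactly when $\gamma=\om$ and $n>0$. By Lemma \ref{flop}, the sequence \eqref{UV} is exact on $Y$, with $V$ replaced by $V\otimes\II_\Gamma$ if $n>0$.

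We claim that if $n>0$, then $H^0(V)\to H^0(\Gamma,V)$ is onto. By \eqref{step}, $\nu[\om]=\nu[2\om]+n$ and $\nu[\om_2]=\nu[\om_2+\om]+n$. So $\nu$, and hence $V$, is nonnegative at odd points. The class in Lemma \ref{onto} has values
\[
\tilde V[p]=\nu[p]+\tfrac14\big(|p-2\om-\alpha|^2-4\big).
\]
The second term is $-1$ at $p=2\om+\alpha$, where $\nu[p]=\nu[2\om]+e-\frac12\ge0$. Elsewhere it is at least $-\frac12$. By integrality $\tilde V$ is at least $-1$ at even points and at least $0$ at odd points. This proves the claim.

We claim next that $U$ is nonspecial if $\nu\ge-\frac12$ at odd points. Note that $U[\om]\ge0$. If $e=1$, then $l=0$ and $U$ is a nonnegative multiple of $Q$. If $e\ge2$, then $\ip l\theta\le3(e-1)$. By Remark \ref{alcove} and Lemma \ref{line} we need only check that $U[x]\ge-1$ at the six dominant odd points with $\ip x\theta\le3$. For the four with $q(x)\le8$ this follows from \eqref{UV}. For the other two,
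\[
U[\om_6+\om]=U[\om]+4(e-1)-\ip l{\om_6},\qquad
U[3\om]=U[2\om]+4(e-1)-\ip l\om.
\]
The second value is at least $-1+(e-2)\ge-1$. For the first, $\ip l{\om_6}\le2\ip l\theta$, with equality only if $l$ is a combination of $\om_6$ and $\om$. In that case $\ip l\theta$ is even, because $l\in\Lambda$. So $\ip l{\om_6}\le4e-3$, and the claim follows.

If $V$ is not effective, then $n\le0$ by the first claim, and the formula is clear. If $V$ is effective, then $\nu\ge-\frac12$ at odd points as in (a). Thus $H^1(Y,U)=0$, and the formula follows from the first claim. Finally, if $\nu\ge-\frac12$ at odd points, then $V\ge-1$ there. So $H^1(Y,U)=H^1(Y,V)=0$, and the first claim gives $H^1(Y,G)=0$.
\end{proof}

Now let $F$ be admissible of rank three. Suppose that $c=c_1(F)\equiv\sigma P\pmod3$ for a plane $P$ and a sign $\sigma=\pm1$. Since $H$ is congruent to the plane $(7;6,3^7)$, this includes every $M\otimes D$, with $\sigma=-1$, and every $M^\vee\otimes D$, with $\sigma=1$.

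Let $N$ be the level of $c$, so $N\equiv\sigma\pmod 3$. If $N<0$, then $h^0(F)=0$. Assume $N>0$. Among the planes with $c\equiv\sigma P$, which form a coset of $3\Lambda$, choose as origin one on which $c$ is least. Then $\mu=c/3$ has vector $\lambda\in\Lambda$, and we choose the simple roots so that $\lambda$ is dominant. Since $\mu[3\theta]\ge\mu[0]$, we have $\ip\lambda\theta\le N$. We call this {\it normal position}; Remark \ref{explicit} shows how to reach it.

\begin{thm}\label{main}
Let $F$ be in normal position. Then $h^0(F)$ is given by the first of the following cases that applies.
\begin{description}
\item[(a)] Suppose $\mu[p]\le-2$ for some $p\in\{0,\theta\}$, or $\mu[p]\le-1$ for some $p\in\{\om_6,\om_3,\om_2+\om\}$, or $\mu[p]\le-\frac23$ for $p=2\om$. Then $h^0(F)=h^0(F(-P_p))$.
\item[(b)] If $\mu[3\om]<0$, then $h^0(F)=0$.
\item[(c)] If $\mu[\om_6+\om]<0$, put $\Pi=2P_0+3\om_6+10Q$ and $J=\mu-\frac\sigma3(Q-\Pi)$. Then $h^0(F)=h^0(J+Q-\Pi)$ if $\sigma=1$, and $h^0(F)=2h^0(J)$ if $\sigma=-1$.
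\item[(d)] If $3\ip\lambda{\om-\theta}>N$, put $T=2P_0+6\om+15Q$ and $K=\mu-\frac s3T$, where $s=(3+\sigma)/2$. Let $g$ be the level of $K$, let $a=K[3\om]$, and let $k=(a-K[2\om])_+$. Then
\[
h^0(F)=3h^0(K)-s\binom k2+
\begin{cases}(2a+1)g+2a(a+2)&\text{if }\sigma=1,\\ a(g+a+1)&\text{if }\sigma=-1.\end{cases}
\]
\item[(e)] Otherwise put $A=\mu+\sigma(Q-\frac13P_0)$, and let $G$ be the admissible sheaf of rank two with $c_1(G)=c-A$. Then
\[
h^0(F)=h^0(A)+h^0(G)-(\ip\lambda\om-N)_+.
\]
\end{description}
Together with Proposition \ref{two}, \eqref{betti} and \eqref{dl}, this determines the graded Betti numbers of every fat point ideal supported at eight or fewer general points of $\PP^3$.
\end{thm}

\begin{proof}
The reductions in (a) and in Proposition \ref{two}(b) lower the level, so the last statement follows from the others.

Define $A$ as in (e), and put $B=\mu+\sigma(Q-\frac13P_{3\theta})$ and $L=c-A-B$. Both $A$ and $B$ have level $\eps=(N-\sigma)/3$, and their vectors are $\lambda$ and $\lambda-\sigma\theta$. Moreover
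\[
A-L=\sigma(Q-P_\theta),\qquad B-L=\sigma(Q-P_{2\theta}).
\]
Let $X_0$ be a standard model with $E_8=P_\theta$ and $E_7=P_{2\theta}$. By Lemmas \ref{unique} and \ref{exist}(ii), on $X_0$ we have
\begin{equation}\label{ABL}
0\to A\oplus B\to F\to L\to0\ \ (\sigma=1),\qquad
0\to L\to F\to A\oplus B\to0\ \ (\sigma=-1),
\end{equation}
and hence
\begin{equation}\label{AG}
0\to A\to F\to G\to0\ \ (\sigma=1),\qquad
0\to G\to F\to A\to0\ \ (\sigma=-1).
\end{equation}
Here $G$ is admissible, and $c_1(G)=2\nu\equiv P_0+Q\pmod2$ has positive level. For $x\in\Lambda^*$,
\begin{equation}\label{dev}
A[x]=\mu[x]+\sigma\frac{8-q(x)}6,\quad
B[x]=\mu[x]+\sigma\frac{8-q(x-3\theta)}6,\quad
\nu[x]=\mu[x]-\sigma\frac{8-q(x)}{12}.
\end{equation}

{\it Case\/} (a). By \eqref{dev}, the values of $A$, $B$ and $L$ differ from that of $\mu$ by less than $2$ at $0$ and $\theta$, and by less than $1$ at the other four points. So all three are negative on $P_p\cap S$, and all sections of $F$ vanish on $P_p$, unless $p=2\om$ and $\mu[p]=-\frac23$.

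In this remaining case $\sigma=-1$, $A[p]=-1$ and $\nu[p]=-\frac12$. For the moment take $P_p$ as origin, and as $E_8$ on a standard model. Then $P_0+Q$ has level $1$, value $3$ at the origin, and vector $-2\om$. The class $H-E_8$ has level $3$ and value $1$. Its vector pairs evenly with all roots and has norm $14$, so it lies in $2\Lambda^*\setminus2\Lambda$. The two classes are therefore congruent modulo $2$, and $G$ is a twist of $M_8$ by Lemma \ref{unique}. Off a finite set, $F|_{P_p}$ is thus an extension of $\OO_{\PP^2}(-1)$ by $\Omega_{\PP^2}(1)$, and it has no sections.

{\it Case\/} (b). Choose a standard model on which $D[3\om]=d-m_1$. There the class $T$ defined in (d) is $(3;3,1^7)$. Also $T\equiv-P_0\pmod3$. By Lemma \ref{unique},
\begin{equation}\label{FT}
F=F_T\otimes(K+T)\ \ (\sigma=1),\qquad F=F_T^\vee\otimes K\ \ (\sigma=-1).
\end{equation}
So $F$ restricts to $\OO(\mu[3\om])^3$ on a general fiber of $\varphi$, which proves (b).

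{\it Case\/} (c). The class $\Pi$ is conjugate under $W$ to $H-E_1-E_2$, and $Q-\Pi\equiv P_0\pmod3$. By Lemmas \ref{unique} and \ref{exist}(iii), $F$ has subsheaf $J+Q-\Pi$ and quotient $J^{\oplus2}$ if $\sigma=1$. It has subsheaf $J^{\oplus2}$ and quotient $J-Q+\Pi$ if $\sigma=-1$. Since $\Pi[\om_6+\om]=0$, in both cases the quotient is negative at the odd point $\om_6+\om$, so it has no sections.

{\it Case\/} (d). We use \eqref{FT}. We may choose the model of case (b) so that $c$ satisfies $m_2\ge\dots\ge m_8$ and $2d\ge m_1+\dots+m_4$. Then $m_8$ and $m_7$ are the two least values of $c$ on the $56$ planes lying over the exceptional curves of $\Sigma$. These values are
\[
c[3\om-\gamma]=c[3\om]+3\ip{\lambda-N\om}\gamma+N/2.
\]
The vector $\lambda-N\om$ is dominant for the base $\alpha_1,\dots,\alpha_6,-\theta$, so the two least values occur at $\gamma=\om$ and $\gamma=\om-\theta$. The hypothesis of (d) thus says that $m_1+m_7>d$. Consequently
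\[
K=aQ+\varphi^*K_1+kE_8,
\]
where $a\ge0$, the class $K_1$ is nef on $\Sigma$, and $K_1$ does not involve $p_8$ if $k>0$. Since (a) does not apply, $K[2\om]\ge1-s$, so $k\le a+s-1$.

Let $Y=X'$ if $k=0$. If $k>0$, obtain $Y$ from $X'$ by undoing the flop of $p_1p_8$. The class $K$ is effective and nonnegative on all Weyl curves of $Y$, so $H^1(Y,K)=0$. Passing to $Y$ when $k>0$ blows up $T$ at one point off $C$, and $K+T$ has degree $k-1$ on the new curve. The sequences \eqref{cone} persist on $Y$. Hence $F/K^{\oplus3}$ is filtered by $s$ line bundles on the transform of $T$. Each is a line bundle on $T$ with multiplicity $t=(k-1)_+$ imposed at that point. Their degrees $b$ on a fiber and $g'$ on $C$ are
\[
(b,g')=(a,g)\text{ and }(a-1,g+4)\ \ (\sigma=1),\qquad (b,g')=(a-1,g+2)\ \ (\sigma=-1).
\]
In each case $t\le b+1$. The point lies on a section disjoint from $C$. So the direct image on $C$ is a sum of line bundles of degrees $g'+2j-(t-b+j)_+$ for $0\le j\le b$, and there is no higher direct image.

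These degrees are positive, except when $g'=j=0$. In that case $K=aQ$, and the summand is the nontrivial bundle $\eta^{a+2}$. Each of the $s$ line bundles therefore has $h^1=0$ and $h^0=(b+1)(g'+b)-\binom k2$. Adding these up gives (d).

{\it Case\/} (e). Put $\Gamma=\Gamma(\om,3)$ and $n=\mu\cdot\Gamma=\ip\lambda\om-N$. Let $F'$ be the subsheaf in \eqref{AG} and $F''$ the quotient. Obtain $Y$ from $X_0$ by flopping the Weyl curves on which $F'$ has a degree $\le-2$. If the new curve has class $\Gamma(\gamma,j)$, the condition for a flop is
\[
\ip\lambda\gamma\ge j\eps+2\ \ (\sigma=1),\qquad
\ip\lambda\gamma\ge j(\eps-\tfrac12)+\tfrac32\ \ (\sigma=-1).
\]
On the old curve $\mathcal Hom(F'',F')$ has slope $-j/2$. If $j\le2$, the flop therefore preserves exactness, by Proposition \ref{two}(a) and Lemma \ref{flop}(a). If $j\ge4$, then $\ip\lambda\gamma>4N/3$. By \eqref{ineq} this forces $\gamma=\om$ and puts us in case (d). If $j=3$, the condition says that $\gamma=\om$ and $n>0$.

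The curve of class $-\Gamma$ on $X_0$ has intersection numbers $2$ with $P_\theta$ and $1$ with $P_{2\theta}$. Near it $B$ thus splits off from \eqref{ABL}, and Lemma \ref{flop}(b) applies to the rest. We conclude that \eqref{AG} is exact on $Y$ if $n\le0$. If $n>0$, the map $F\to F''$ has as cokernel the line bundle $\mathcal C=L|_\Gamma$ (for $\sigma=1$) or $\mathcal C=A|_\Gamma$ (for $\sigma=-1$), of degree $n-1$. By Lemma \ref{flop}(c) it suffices to prove two statements:
\begin{description}
\item[(I)] if $h^0(F'')>0$, then $F'$ is nonspecial;
\item[(II)] if $n>0$, then $H^0(F'')\to H^0(\mathcal C)$ is onto.
\end{description}

{\it Proof of\/} (I) {\it for\/} $\sigma=1$. By Proposition \ref{two}(a), $\nu\ge-\frac12$ at odd points. By \eqref{dev}, $\mu\ge-\frac12$ at the odd points with $q\le8$. As (b) and (c) do not apply, Remark \ref{alcove} gives this bound at all odd points. If $\eps=0$, then $\lambda=0$, and $A$ is a multiple of $Q$ with $A[\om]\ge0$. Otherwise $\ip\lambda\theta\le4\eps$, so the least value of $A$ at an odd point occurs where $q\le16$. There $A\ge-\frac12-\frac43>-2$. Lemma \ref{line} applies in both cases.

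{\it Proof of\/} (I) {\it for\/} $\sigma=-1$. Since $A$ is effective, \eqref{dev} gives $\mu\ge0$ at the odd points with $q\le8$, and hence at all odd points. The class $\nu$ has level $\eps-\frac12$, and $\ip\lambda\theta\le4(\eps-\frac12)$. So we can bound $\nu$ by checking the points listed in Remark \ref{alcove}. Its values lie in $\frac12\mathbf Z$. At the odd points we get $\nu\ge-\frac23$, hence $\nu\ge-\frac12$.

As (a) does not apply, integrality of $A$ gives
\[
\mu[0]\ge-\tfrac53,\quad\mu[\theta]\ge-1,\quad\mu[\om_6]\ge-\tfrac13,\quad
\mu[2\om]\ge\tfrac13,\quad\mu[\om_3]\ge-\tfrac23,\quad\mu[\om_2+\om]\ge0.
\]
By the equivalences in Remark \ref{alcove} and by \eqref{dev}, we get $\nu\ge-1$ at all fifteen even points of the list. We also get $\nu\ge-\frac12$ at $2\om$ and $2\om_2$, and hence on all of $2\Lambda^*\setminus2\Lambda$. The origin used for $G$ in Proposition \ref{two} lies in $2\Lambda$, so \eqref{star} holds and $G$ is nonspecial.

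For (II), assume $n>0$. By \eqref{step}, $\mu$ drops by at least $1$ along each of the arrows
\[
0\to\om\to2\om,\qquad\theta\to\theta+\om\to\theta+2\om,\qquad
\om_2\to\om_2+\om,\qquad\om_5\to\om_5+\om.
\]
At the four end points $\mu\ge-\frac23$, because (a) does not apply. Together with the failure of (a), (b) and (c), this gives
\begin{equation}\label{pos}
\mu\ge-\tfrac23\text{ at even points},\qquad\mu\ge0\text{ at odd points},\qquad\mu[\om]>0.
\end{equation}

{\it Proof of\/} (II) {\it for\/} $\sigma=-1$. By \eqref{dev} and \eqref{pos}, $A$ is nonnegative at odd points. We apply Lemma \ref{onto} to $A$ and $\Gamma$. For $p=x+i\alpha/2$,
\[
\tilde A[p]=\mu[x]+\frac N3\Big\lfloor\frac{i^2}4\Big\rfloor+\frac16\Big(|x-3\om|^2+\frac{(i-3)^2}2-8\Big).
\]
Here $N\ge2$. If $x$ is even, then $|x-3\om|^2\ge\frac32$, and the value is at least $-1$. If $x$ is odd, the value is at least $-1$, with equality possible only for $x=3\om$ and $i=1$. So the lemma applies.

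{\it Proof of\/} (II) {\it for\/} $\sigma=1$. Put $\Gamma'=\Gamma(\om-\theta,0)$. Then $L\cdot\Gamma'=\ip\lambda{\om-\theta}-1\ge n-1\ge0$. At an odd point,
\[
L[x]=\mu[x]+\tfrac13\big(|x-\tfrac32\theta|^2-3\big)>-1,
\]
so $L[x]\ge0$. For the pair $\Gamma,\Gamma'$ the class in Lemma \ref{onto} has values
\[
\tilde L[p]=\mu[p]+\tfrac13\big(|p-3\om|^2-\tfrac72\big).
\]
By \eqref{pos} this integer is at least $-1$. For odd $p$ equality requires $p=3\om\pm\alpha/2$. Hence the sections of $L$ that vanish on $\Gamma'$ map onto $H^0(\Gamma,L)$. It remains to lift these sections through $0\to B\to G\to L\to0$.

First, $B$ is nonspecial. Indeed, \eqref{ineq} gives $\ip\lambda\theta\ge2\eps+2$, so $\eps\ge1$. With $P_{3\theta}$ as origin, $B$ has vector $\lambda-N\theta$. Its product with $-\theta$ is $2N-\ip\lambda\theta\le4\eps$, and its product with any other root is at most $N\le4\eps$. By Remark \ref{alcove}, the least value of $B$ at an odd point occurs where $q(x-3\theta)\le16$. There $B\ge-\frac43$, so Lemma \ref{line} applies.

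Now flop the Weyl curves of $X_0$ on which $B$ has degree $\le-2$, so that $H^1(B)=0$. Let $\Gamma(\gamma,j)$ be a new curve, and put $i=\ip\theta\gamma\in\{1,0,-1\}$. Then $\ip\lambda\gamma\ge j\eps+i+2$. On the old curve $L-B$ has degree $j-2i$, so exactness is affected only if $j\ge2i+2$.
\begin{itemize}
\item For $i=1$ this would give $\ip\lambda\gamma>4N/3$, which we have excluded.
\item For $i=0$ it would give $\ip\lambda\gamma\ge2\eps+2$, whereas \eqref{ineq} gives $3\ip\lambda\gamma\le2N-1$.
\item For $i=-1$ it gives $\ip\lambda{\gamma+\theta}>\ip\lambda\theta$, so $\gamma=\om-\theta$ by \eqref{ineq}. Then $j=0$, since (d) does not apply.
\end{itemize}
Thus the only such curve is $\Gamma'$. By Lemma \ref{flop}(b) the image of $G\to L$ is $L\otimes\II_{\Gamma'}$. As $H^1(B)=0$, all its sections lift to $G$.
\end{proof}

\begin{rem}\label{explicit}
For the bundles in \eqref{betti}, normal position is easy to reach. Write $c=(d;m_1,\dots,m_8)\equiv\pm H\pmod3$, and let $\rho=(3;2^4,1^4)$. Sort the $m_i$ in decreasing order. If $c\cdot\rho<0$, replace $c$ by $c+(c\cdot\rho)\rho$ and repeat. These operations are the simple reflections of $W(\mathbf E_7)\ltimes3\Lambda$, so for $N>0$ the process stops. We may then take $P_0=(7;6,3^7)$ and
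\[
3\lambda=(m_2-m_3)\om_1+(c\cdot\rho)\om_2+\sum_{i=3}^7(m_i-m_{i+1})\om_i.
\]
The corresponding simple roots are $\alpha_1=E_3-E_2$, $\alpha_2=-\rho$, and $\alpha_i=E_{i+1}-E_i$ for $3\le i\le7$.
\end{rem}

\begin{example}\label{ex}
Let $Z=5p_1+\dots+5p_7$. Then $h(t)=0$ for $t<10$, and $h(t)=\binom{t+3}3-245$ for $t\ge10$. The first nonzero values are $41$, $119$, $210$ and $315$. The ideal is $11$-regular, so $u(10)$ and $v(10)$, together with $h$, determine the resolution.

For $u(10)$ we have $c=(29;15^7,0)$, which is already in normal position, with $N=11$, $\lambda=3\om_2+5\om$ and $\mu[0]=46/3$. Case (e) applies, with $\ip\lambda\om-N=1$. Here $A=(10;6,5^6,0)$ has $20$ sections. For $G$ the origin is $(5;2,3^5,1,1)$. The classes $U=(8;4^6,5,0)$ and $V=(11;5,6^5,5,0)$ have $10$ and $16$ sections, and there is no correction. So $u(10)=20+26-1=45$.

For $v(10)$ we have $c=(28;15^7,0)$, with $N=7$, $\lambda=\om_2+5\om$ and $\mu[0]=32/3$. Case (e) applies again, now with $\ip\lambda\om-N=2$. The class $A=(9;4,5^6,0)$ has no sections. With the same origin for $G$, the classes $U=(8;5,4^5,5,0)$ and $V=(11;6^6,5,0)$ have $1$ and $3$ sections, and the correction is $1$. So $v(10)=0+3-2=1$.

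By \eqref{betti}, $\beta_{0,10}=41$, $\beta_{0,11}=0$, $\beta_{1,11}=45$ and $\beta_{2,12}=1$. The fourth differences of $h$ then give $\beta_{1,12}=21$ and $\beta_{2,13}=25$. This is the resolution displayed in the introduction.
\end{example}

\end{document}
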